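\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}

\begin{document}

\title[The word problem of calculus]{Rota--Baxter algebras with composition and the word problem of calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The constructions of free Rota--Baxter algebras by shuffles and by rooted trees solve the word problem for products and integrals of arbitrary functions. They leave out composition, and with it the substitution rule. Once composition is admitted, new identities arise from the geometry of polynomial maps, as in Abel's theorem and the polynomial moment problem.

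This paper solves the word problem for all the operations of one-variable calculus together. We give an algorithm that decides whether an expression built from arbitrary smooth functions by sums, products, compositions, derivatives and integrals is identically zero. The operations can be nested in any order and to any depth. Parameters and functions of several variables are allowed, as long as no integrand depends on an outer variable of integration. As applications, we compute the parameter values for which an identity holds, compute all algebraic relations among given expressions, and treat functions with values in noncommutative algebras.
\end{abstract}

\maketitle

\section{Introduction}

We prove that the identities of the algebra
\begin{equation}
\Big(C^\infty(\RR);\ +,\ \cdot\ ,\ \circ,\ \frac{d}{dx},\ \int_0^x\Big)
\label{eq:calc}
\end{equation}
are decidable. We obtain this as a case of a theorem on iterated integrals of arbitrary functions of several variables, with parameters. As an application, we give an algorithm that finds all algebraic relations among finitely many such integrals.
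\medskip

In an algebra with a linear operator $P$, the rule of integration by parts takes the form of the {\bf Rota--Baxter relation} of weight zero:
\begin{equation}
P(u)P(v)=P\big(P(u)v+uP(v)\big).
\label{eq:RB}
\end{equation}
The algebraic theory of this relation began with Baxter~\cite{Ba}, and its first goal was a word problem: to tell by a finite procedure when two expressions are equal. For commutative algebras this was achieved by Rota~\cite{Ro} and Cartier~\cite{Ca}, and again by Guo and Keigher~\cite{GK}. Ebrahimi-Fard and Guo~\cite{EG} described the free noncommutative algebra by decorated planar rooted forests, working by induction on their depth. Differentiation has since been added, in the free integro-differential algebras of~\cite{GRR,GGR} and the integro-differential closures of~\cite{RaR}.

One operation of calculus is missing from these structures, namely composition, which was central to Menger's algebra of analysis~\cite{Me}. Its interaction with differentiation is understood: Plotkin~\cite{Pl} proved that the identities among sums, products, compositions and partial derivatives of arbitrary functions follow from the usual rules and are decidable. His proof uses interpolation, since such an expression sees a function only at finitely many points. The interaction of integration with {\em linear} substitutions was studied by Rosenkranz, Gao and Guo~\cite{RGG}.
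\medskip

Integration together with unrestricted composition is of a different nature. Each of the following holds for all $f\in C^\infty(\RR)$:
\begin{gather}
\int_0^x f\Big(\int_0^t f\Big)f(t)\,dt=\int_0^{\int_0^x f}f(t)\,dt,
\label{eq:ex1}\\
\int_{-1}^1 f\big((t^3-t)^2\big)(3t^2+2t-1)\,dt=0,
\label{eq:ex2}\\
\int_{-1}^1 f(t^3-7t)\,dt=\int_{-3}^{-2}f(t^3-7t)\,dt+\int_2^3 f(t^3-7t)\,dt.
\label{eq:ex3}
\end{gather}
Eq.~(\ref{eq:ex1}) is the substitution rule, with a function applied to its own integral. Eq.~(\ref{eq:ex2}) is a rescaling of an example of Pakovich~\cite{Pa}. To describe all identities of its shape is the polynomial moment problem, which arose from Poincar\'e's center problem and was solved by Pakovich and Muzychuk~\cite{PM}. Eq.~(\ref{eq:ex3}) holds because the three roots of $t^3-7t=s$ add up to zero. In a general identity, the polynomials and the limits in these examples are replaced by expressions that again contain $f$ and its integrals. Thus the curves along which $f$ is integrated, their critical points and their overlaps all depend on $f$.

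Our main result, Theorem~\ref{thm:main}, is that all such identities are decidable. We are not aware of an earlier decision procedure that allows integrals inside the arguments of arbitrary functions. For comparison, Koiran~\cite{Ko} and Miller~\cite{Mi} study first order theories of generic functions, but without integrals. For specific functions the picture is less favorable: identities involving the exponential, the sine and the absolute value are undecidable~\cite{Ri}.
\medskip

An identity that fails does so for some polynomial, so the difficulty is to certify a true one. We move an arbitrary polynomial to one of bounded degree along a flow that keeps all the integrals in the expression constant. Such a flow exists if the first variations of these integrals lie in a finite dimensional space of distributions of locally constant dimension, which we call an envelope. The variations are no simpler than the integrals themselves. However, Eq.~(\ref{eq:RB}) puts them in a form from which the deepest integrals disappear when Wronskians are taken. So the constancy of the dimension is expressed by finitely many identities of smaller depth, and an induction becomes possible.

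Two devices in the proof come from elsewhere. Presenting quantities as nonsingular solutions of equations, and searching for certificates, follows Macintyre and Wilkie~\cite{MW}. Cutting a path at critical values and comparing the densities of the branches is used in the moment problem, see~\cite[\S 2]{PM}.

The theorem has limits that we state at once. It does not cover multiple integrals whose inner integrand depends on an outer variable of integration. It gives a decision procedure, but neither a normal form nor a bound on the running time.
\medskip

The argument runs as follows.
$$
\xymatrix{
\mbox{ordinary terms}\ar@{^{(}->}[d] &&& \\
\mbox{germs of depth }d\ar@{=>}[rr]^-{\rm envelope} &&
\mbox{germs of depth }d-1\ar@{:>}[r] & \mbox{algebraic functions}
}
$$
Section~\ref{sec:terms} introduces terms, their depth and the germs that they define, and states the main results (Theorems~\ref{thm:main} and~\ref{thm:germ}). Envelopes are constructed in Section~\ref{sec:env} (Propositions~\ref{pp:env} and~\ref{pp:gen}), and the induction is carried out in Section~\ref{sec:word}. Section~\ref{sec:app} contains the applications (Theorems~\ref{thm:rel} and~\ref{thm:nc}).
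\medskip

\noindent
{\bf Notations:} We write $V=\RR[z_1,\dots,z_q]$, and $V_N$ for the polynomials of degree at most $N$. The partial derivative of $f$ with multi-index $\alpha$ is $f^{(\alpha)}$. Algebraic numbers are real. We use two facts from real algebraic geometry~\cite{BPR}: first order statements about the real field with algebraic constants are decidable (Tarski's theorem), and the connected components of a semialgebraic set defined by such constants can be computed.

\section{Rota--Baxter algebras with composition}
\label{sec:terms}

We first specify the expressions to be considered. We then enlarge them to a class that is closed under the implicit function theorem, as the induction requires.

\subsection{Ordinary terms}
Fix function symbols $f_1,\dots,f_r$, with $f_i$ taking $q_i$ arguments. The {\bf terms} are generated by the following rules.
\begin{enumerate}
\item Variables and rational numbers are terms.
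\item Sums and products of terms are terms. \label{it:ring}
\item If $u_1,\dots,u_{q_i}$ are terms, so is $f_i^{(\alpha)}(u_1,\dots,u_{q_i})$. \label{it:comp}
\item If $u,v,w$ are terms, so is $\int_u^v w\,dt$. It binds $t$ in the {\bf integrand} $w$.
\end{enumerate}
Different integrals bind different variables, and these differ from the free variables. A term takes a real value when smooth real functions are assigned to the symbols and real numbers to the free variables. It is an {\bf identity} if this value is always zero.

\begin{defn}
A term $e$ is {\bf ordinary} if, in each of its subterms $\int_u^v w\,dt$, every free variable of $w$ other than $t$ is a free variable of $e$.
\end{defn}

Nothing is required of the limits $u$ and $v$. For example,
$$\int_0^1 f\Big(t,\int_0^{f(t,t)}f(x,s)\,ds\Big)dt$$
is ordinary, while $\int_0^1\int_0^1 f(s,t)\,ds\,dt$ is not. Line integrals and iterated integrals of arbitrary one-forms along arbitrary paths are ordinary. Differentiation need not be listed among the rules, since the chain rule and the Leibniz rule express the derivative of an ordinary term as an ordinary term.

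Suppose that all symbols are unary. Consider the ordinary terms with at most one free variable $x$, which occurs in no integrand. They are closed under sums, products, differentiation, the composition $u\circ v=u|_{x=v}$ and the operator $\int_0^x$. Modulo identities they form a Rota--Baxter algebra $\cF(f_1,\dots,f_r)$ with a derivation and a composition. It is the free algebra on $r$ generators in the variety generated by the algebra~(\ref{eq:calc}), with $x$ and the rational numbers as constants.

Here is our main result. Its proof will be completed in Section~\ref{ss:proof}.

\begin{theorem}
\label{thm:main}
\begin{enumerate}
\item There is an algorithm that decides whether an ordinary term is an identity. \label{it:main}
\item The word problem for $\cF(f_1,\dots,f_r)$ is solvable, uniformly in $r$. In other words, the equational theory of the algebra~{\rm(\ref{eq:calc})} is decidable. \label{it:word}
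\end{enumerate}
\end{theorem}

Part~(\ref{it:word}) is a case of part~(\ref{it:main}). For the latter it is enough to have one symbol $f$. Indeed, take $q>\max q_i$ and replace $f_i(z_1,\dots,z_{q_i})$ by $f(z_1,\dots,z_{q_i},0,\dots,0,i)$. Every tuple of smooth functions arises in this way. From now on there is a single symbol $f$ with $q$ arguments, and $e(f,x)$ denotes the value of a term at $x\in\RR^k$.

\begin{lemma}
\label{lem:poly}
Let $e$ be a term.
\begin{enumerate}
\item The restriction of $e$ to $V_N\times\RR^k$ is a polynomial with rational coefficients, which can be computed.
\item For a given $x$, if $e(f,x)=0$ for all $f\in V$, then $e(f,x)=0$ for all smooth $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows by induction on $e$. So does the continuity of $f\mapsto e(f,\cdot)$ for the topology of uniform convergence of all derivatives on compact sets. Since $V$ is dense in that topology, we obtain (b).
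\end{proof}

By the lemma, the algebra~(\ref{eq:calc}) has the same identities as ${\bf k}[x]$ for any field ${\bf k}$ of characteristic zero.

\subsection{The depth filtration and the first variation}
Single out a variable $t$, regard the others as parameters $x=(x_1,x_2,\dots)$, and let $P$ be integration in $t$ from $0$. Let $\cC_0$ be the set of terms without integrals. Recursively, let $\cC_{d+1}$ be the closure of $\cC_d\cup P(\cC_d)$ under the rules~(\ref{it:ring}) and~(\ref{it:comp}). This is the analog of the depth filtration of forests in~\cite{EG}. Each $\cC_d$ is closed under differentiation in $t$ and in the parameters.

\begin{defn}
An {\bf atom} of depth $0$ is a term $f^{(\alpha)}(x_{i_1},\dots,x_{i_q})$. An atom of depth $d\geq1$ is a term $\int_0^{x_i}w(t,x)\,dt$ with $w\in\cC_{d-1}$.
\end{defn}

A function of $(f,x)$ will be called {\bf explicit} if it is obtained from variables, rational numbers and atoms by sums, products and substitutions for variables.

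\begin{lemma}
\label{lem:explicit}
Every ordinary term can be effectively written as an explicit function.
\end{lemma}
\begin{proof}
Let $\cS$ be the set of functions of $(f,x,t)$ obtained from elements of $\bigcup_d\cC_d$ by substituting explicit functions for the parameters. It is closed under the rules~(\ref{it:ring}) and~(\ref{it:comp}), under $d/dt$ and under $P$. Substituting an explicit function for $t$ in an element of $\cS$ gives an explicit function. Further, $\cS$ is closed under substitution of any $v\in\cS$ for $t$. This follows by induction on the outer term, from
$$P(w)\circ v=P\big((w\circ v)\,v'\big)+P(w)\big(v(0)\big).$$
A subterm of an ordinary term has at most one variable of integration among its free variables. Calling that variable $t$, and using $\int_u^v w=P(w)\circ v-P(w)\circ u$, we see by induction that every subterm lies in $\cS$. The whole term does not depend on $t$, so we can put $t=0$.
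\end{proof}

For $\phi\in V$, let $\delta_\phi$ be the derivative with respect to $f$ in the direction $\phi$, with all real variables held fixed.

\begin{lemma}
\label{lem:var}
\begin{enumerate}
\item If $w\in\cC_d$, then $\delta_\phi w$ is a finite sum of expressions $g\,\phi^{(\alpha)}(u)$ and $g\,P\big(h\,\phi^{(\alpha)}(u)\big)$, where $g,h\in\cC_d$ and $u\in\cC_d^{\,q}$ do not depend on $\phi$.
\item Let $\fa=\int_0^{x_i}w\,dt$ be an atom of depth $d\geq1$. One can compute finitely many quadruples $(g,h,u,\alpha)$, with $g,h\in\cC_{d-1}$ and $u\in\cC_{d-1}^{\,q}$, such that at every $(f,x)$ the functional $\phi\mapsto\delta_\phi\fa$ is a linear combination of the functionals
\begin{equation}
\int_0^{x_i}h\,\phi^{(\alpha)}(u)\,dt,\qquad \int_0^{x_i}P(g)\,h\,\phi^{(\alpha)}(u)\,dt.
\label{eq:var}
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(a). We use induction on $w$. Sums and products are clear, and
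$$\delta_\phi\big(f^{(\alpha)}(u)\big)=\phi^{(\alpha)}(u)+\sum_j(\partial_jf^{(\alpha)})(u)\,\delta_\phi u_j.$$
If $w=P(w_1)$ with $w_1\in\cC_{d-1}$, then $\delta_\phi w=P(\delta_\phi w_1)$. The operator $P$ sends an expression of the first kind to one of the second kind. For the second kind, Eq.~(\ref{eq:RB}) gives
\begin{equation}
P\Big(g\,P\big(h\,\phi^{(\alpha)}(u)\big)\Big)=P(g)\,P\big(h\,\phi^{(\alpha)}(u)\big)-P\big(P(g)\,h\,\phi^{(\alpha)}(u)\big),
\label{eq:RBvar}
\end{equation}
and here $P(g)\in\cC_d$.

(b). Apply (a) to $w\in\cC_{d-1}$, integrate, and use Eq.~(\ref{eq:RBvar}) at $t=x_i$.
\end{proof}

\begin{exam}
Let $q=1$, $y=P(f)$ and $\fa=\int_0^xf(y)\,dt$, of depth $2$. With $\rho=P(f'(y))$ we have
$$\delta_\phi\fa=\int_0^x\phi(y)\,dt+\rho(x)\int_0^x\phi(t)\,dt-\int_0^x\rho(t)\phi(t)\,dt.$$
The function $\rho$ still has depth $2$. But the Wronskian of the weights $1$ and $\rho$ is $f'(y)$, which has depth $1$.
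\end{exam}

\subsection{Implicit germs}
\label{ss:germ}
A {\bf base point} is a point $p=(f_0,b_0)\in V\times\RR^k$ with algebraic coordinates. Let $d\geq-1$. A {\bf presentation} of depth $d$ at $p$ consists of
\begin{itemize}
\item a system $F=(F_1,\dots,F_n)$, where each $F_j$ is a rational polynomial in variables $b\in\RR^k$, $a\in\RR^n$ and in atoms of depth at most $d$ in these variables;
\item an algebraic point $a_0$ such that $F=0$ and $\det(\partial F/\partial a)\neq0$ at $(p,a_0)$.
\end{itemize}
For $d=-1$ there are no atoms. For each $N\geq\deg f_0$, the implicit function theorem gives an analytic solution $a=A(f,b)$ near $p$ in $V_N\times\RR^k$, with $A(p)=a_0$. These solutions are compatible as $N$ grows.

\begin{defn}
A {\bf germ of depth $d$} at $p$ is a component $G$ of such a solution $A$, regarded as the family of its restrictions $G_N$ to the spaces $V_N\times\RR^k$. We write $G=0$ if each $G_N$ vanishes near $p$.
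\end{defn}

A germ of depth $d$ is also one of every larger depth. Germs are always given by presentations.

\begin{lemma}
\label{lem:closed}
The germs of depth $d$ include the algebraic constants, the variables and, for $d\geq0$, the elements of $\cC_d$. They are effectively closed under sums, products, division by a germ that is nonzero at the base point, substitution for real variables, the implicit function theorem, and differentiation in real variables.
\end{lemma}
\begin{proof}
For the ring operations, division and substitution, join the given systems and add equations for the new unknowns. The Jacobian matrix is block triangular with invertible diagonal blocks. The elements of $\cC_d$ arise by these operations from atoms of depth at most $d$. To solve $H(f,b,c)=0$ for $c$, when $H=0$ and $\partial H/\partial c\neq0$ at the base point, make $c$ an unknown and add the equation $a_j=0$, where $a_j$ represents $H$. This multiplies the Jacobian determinant by $\pm\partial H/\partial c$. Finally, $\partial A/\partial b=-(\partial F/\partial a)^{-1}\partial F/\partial b$. A partial derivative of an atom is a sum of atoms of the same depth and possibly a value of its integrand, so it is a germ of depth $d$.
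\end{proof}

For a system $F$, let $Z_N\subseteq V_N\times\RR^{k+n}$ be the analytic manifold defined by $F=0$ and $\det(\partial F/\partial a)\neq0$. Two presentations with the same system are {\bf connected} if their points $(p,a_0)$ lie in the same component of some $Z_N$, and hence of $Z_{N'}$ for all $N'\geq N$. By analytic continuation, a component of the solution is zero for one of them exactly when it is zero for the other. For a given $N$, we can decide whether two presentations are connected in $Z_N$, and whether $G_N=0$.

We will often make a {\bf small move} of the base point. Given finitely many germs at $p$, this means choosing $N$ and a base point $p'\in V_N\times\RR^k$ close to $p$, and continuing the germs to $p'$. The new presentations are connected to the old ones. Their values $A(p')$ are algebraic, being nonsingular solutions of algebraic equations. We record two properties.
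\begin{itemize}
\item Any finitely many equalities of germs survive a sufficiently small move.
\item If $G\neq0$, there are arbitrarily small moves with $G(p')\neq0$, since base points are dense in each $V_N\times\RR^k$.
\end{itemize}

\begin{theorem}
\label{thm:germ}
There is an algorithm that decides whether a germ, given by a presentation of any depth, is zero.
\end{theorem}

This implies Theorem~\ref{thm:main}. By Lemmas~\ref{lem:explicit} and~\ref{lem:closed}, an ordinary term defines a germ at the origin. By Lemma~\ref{lem:poly}, the germ is zero exactly when the term is an identity.

\section{Envelopes of the first variation}
\label{sec:env}

Throughout this section we fix $d\geq0$ and the following data:
\begin{itemize}
\item a finite set $\cA$ of atoms of depth at most $d$ in variables $x=(x_1,\dots,x_n)$;
\item germs $X=(X_1,\dots,X_n)$ of depth $d-1$ in $(f,\xi)\in V\times\RR^l$, at a base point $o=(f_0,\xi_0)$.
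\end{itemize}
Take all the quadruples $(g,h,u,\alpha)$ that Lemma~\ref{lem:var} attaches to the atoms of positive depth in $\cA$, and substitute $x=X(f,\xi)$ in them. On each $V_N\times\RR^l$, the functions $g,h,u$ are polynomials in $t$ whose coefficients are analytic near $o$ and algebraic at $o$. They are also germs of depth $d-1$ in $(f,\xi,t)$. We call the maps $u:\RR\to\RR^q$ the {\bf curves}. There are none if $d=0$. Let $K$ bound the orders $|\alpha|$ in the quadruples and in the atoms of depth $0$ in $\cA$.

\subsection{Frames and tests}
\label{ss:test}
We describe the configuration of the curves at $o$ in five steps. Each step produces finitely many germs of depth $d-1$, called {\bf tests}, whose vanishing says that a feature of the configuration persists near $o$. The choices made along the way form a {\bf frame}.
\medskip

\noindent{\bf Step 1.}
A curve is {\bf still} if it is constant in $t$ at $o$, and {\bf moving} otherwise. The tests are the components of $du/dt$ for the still curves, as germs at $(o,t=0)$.

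Choose rational linear coordinates $(s,z)\in\RR\times\RR^{q-1}$ on $\RR^q$ such that $\sigma_u:=s\circ u$ is nonconstant at $o$ for every moving curve. Choose an interval $J=[-L,L]$, with $L$ rational, such that all $X_i(o)$ lie in its interior and $\sigma_u'(\pm L)\neq0$ at $o$ for every moving curve.
\medskip

\noindent{\bf Step 2.}
Let $u$ be moving, and let $t_0\in J$ be a zero of $\sigma_u'$ at $o$, of multiplicity $\mu$. Let $\tau(f,\xi)$ be the germ with $\tau(o)=t_0$ and $\sigma_u^{(\mu)}(\tau)=0$. The tests are $\sigma_u^{(j)}(\tau)$ for $1\leq j<\mu$.

The {\bf marked points} of $u$ are these germs $\tau$, together with $0$, $\pm L$ and all the $X_i$. A {\bf level} is a germ $\sigma_u(\tau)$, where $\tau$ is any marked point of a moving curve $u$.
\medskip

\noindent{\bf Step 3.}
The tests are the differences of two marked points of one curve that agree at $o$, and the differences of two levels that agree at $o$. Keep one representative from each such class. Number the remaining levels so that $s_1<s_2<\cdots$ at $o$. The intervals $(s_i,s_{i+1})$ are the {\bf gaps}. Choose a rational sample point $s_i^*$ in each gap at $o$.

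Suppose that $\sigma_u(t_0)=s_i$ at $o$, where $t_0\in J$ is not the value of a marked point of $u$. Then $\sigma_u'(t_0)\neq0$, so there is a germ $\tau$ with $\tau(o)=t_0$ and $\sigma_u(\tau)=s_i$. These germs and the marked points are the {\bf cut points} of $u$. They divide $J$ into {\bf segments}. At $o$, the function $\sigma_u$ maps the interior of each segment diffeomorphically onto a gap. Let $\theta$ be the inverse map and write
$$u(\theta(s))=(s,\gamma(s)).$$
At $(o,s_i^*)$, both $\theta$ and $\gamma$ define germs of depth $d-1$ in $(f,\xi,s)$.
\medskip

\noindent{\bf Step 4.}
The {\bf nodes} are the points $u(\tau)$ for the cut points of the moving curves, the points $u(0)$ for the still curves, and the arguments $(X_{i_1},\dots,X_{i_q})$ of the atoms of depth $0$. Two segments over the same gap, possibly of different curves, belong to the same {\bf arc} if their maps $\gamma$ agree at $o$ as functions of $s$. The tests are the components of the differences of two nodes that agree at $o$, and of two maps $\gamma$ of the same arc.
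\medskip

\noindent{\bf Step 5.}
For each quadruple $(g,h,u,\alpha)$ with $u$ moving, each segment $I$ of $u$, and each of the two weights $m=h$ and $m=P(g)h$, consider the functional
\begin{equation}
\ell(\phi)=\int_I m(t)\,\phi^{(\alpha)}(u(t))\,dt.
\label{eq:ell}
\end{equation}
It is a compactly supported distribution on $\RR^q$ of order at most $K$. Let $\phi$ be smooth with compact support over the gap of $I$. We substitute $t=\theta(s)$ and remove the derivatives in the direction $s$, using
$$(\partial_s\psi)(s,\gamma(s))=\frac{d}{ds}\psi(s,\gamma(s))-\gamma'(s)\cdot(\partial_z\psi)(s,\gamma(s))$$
and integration by parts. This gives
\begin{equation}
\ell(\phi)=\sum_{|\beta|\leq K}\int\omega_\beta(s)\,(\partial_z^\beta\phi)(s,\gamma(s))\,ds.
\label{eq:dens}
\end{equation}
We call $\omega=(\omega_\beta)_\beta$ the {\bf density} of $\ell$. It is analytic on the gap. It is obtained from $m\circ\theta$ by linear differential operators that do not depend on $m$, and whose coefficients are rational polynomials in the derivatives of $\theta$ and $\gamma$.

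For an arc $\Gamma$ and $r\geq0$, let $W_r$ be the matrix with one column $(\omega,\omega',\dots,\omega^{(r)})$ for each functional~(\ref{eq:ell}) whose segment belongs to $\Gamma$. We recall the Wronskian criterion in the form that we need.

\begin{lemma}
\label{lem:wr}
Finitely many analytic vector functions on an interval span a space of dimension at most $r$ if and only if their matrix $W_r$ has rank at most $r$ on some open subinterval.
\end{lemma}
\begin{proof}
The condition is clearly necessary. Conversely, let $\varrho_j$ be the generic rank of $W_j$, with $W_{-1}$ the matrix without rows. Since $0=\varrho_{-1}\leq\varrho_0\leq\dots\leq\varrho_r\leq r$, we have $\varrho_{j-1}=\varrho_j$ for some $j$ with $0\leq j\leq r$. On a subinterval where both ranks are attained, $W_{j-1}$ and $W_j$ have the same kernel. If $c(s)$ is a section of this kernel, then differentiating $W_{j-1}c=0$ and using $W_jc=0$ gives $W_{j-1}c'=0$. So the kernel does not depend on $s$. It consists of linear relations among the functions and has codimension at most $r$.
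\end{proof}

The next lemma is where the depth drops.

\begin{lemma}
\label{lem:drop}
One can compute a matrix $\widetilde W_r$ of germs of depth $d-1$ at $(o,s_i^*)$ that has the same rank as $W_r$ at every point.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:closed}, a column with $m=h$ consists of germs of depth $d-1$. Consider the companion column with $m=P(g)h$, and put $\rho=P(g)\circ\theta$. By the Leibniz rule, it equals $\rho$ times the former column plus a column in which $\rho$ occurs only through $\rho',\rho'',\dots$. Since $\rho'=(g\circ\theta)\,\theta'$, this last column consists of germs of depth $d-1$. We use it in place of the companion column. This is a column operation.
\end{proof}

Let $r_\Gamma$ be the dimension of the span of the densities of $\Gamma$ at $o$. The tests of Step~5 are the minors of size $r_\Gamma+1$ of $\widetilde W_{r_\Gamma}$, for all arcs $\Gamma$.

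The configuration at $o$, including the arcs and the numbers $r_\Gamma$, can be computed by Tarski's theorem and the last two lemmas. Hence so can the tests of a given frame.

\subsection{The dimension of the envelope}

\begin{prop}
\label{pp:env}
From a frame one can compute $N\geq\deg f_0$ with the following property. Suppose that all tests are zero. Then for every $N'\geq N$ there is an analytic map $\Lambda$, from a neighborhood of $o$ in $V_{N'}\times\RR^l$ to ${\rm Hom}(V_{N'},V_N)$, such that
\begin{equation}
\big(\delta_{\phi-\Lambda(f,\xi)\phi}\,\fa\big)\big(f,X(f,\xi)\big)=0,\qquad\forall\,\fa\in\cA,\ \phi\in V_{N'}.
\label{eq:lambda}
\end{equation}
\end{prop}

\begin{proof}
Define the {\bf envelope} $\cE(f,\xi)$ to be the space of distributions spanned by the functionals~(\ref{eq:ell}) and the {\bf point functionals} $\phi\mapsto\phi^{(\alpha)}(\nu)$, where $\nu$ is a node and $|\alpha|\leq K$. Let $n_0$ be the number of distinct nodes at $o$, and put
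$$D=n_0\binom{K+q}{q}+\sum_\Gamma r_\Gamma.$$

We first find $D$ independent functionals at $o$. Take the point functionals at $n_0$ distinct nodes and, for each arc $\Gamma$, take $r_\Gamma$ of its functionals with independent densities. Call all these $\ell_1,\dots,\ell_D$, and suppose that a linear combination of them is zero. Distinct arcs over one gap are distinct analytic graphs, so each arc has an open piece that avoids the other arcs and the nodes. Apply the combination to functions supported near this piece and equal to $\chi(s)(z-\gamma(s))^\beta$ close to it, with $\chi$ arbitrary. By Eq.~(\ref{eq:dens}), the combined density on the arc vanishes there, and hence on the whole gap. So only point functionals can occur in the combination, and these are independent.

Since $V$ is dense in $C^\infty(\RR^q)$, there are monomials $\psi_1,\dots,\psi_D$ with $\det(\ell_i(\psi_j))\neq0$ at $o$. The entries are computable algebraic numbers, so such monomials can be found by search. Let $N\geq0$ bound their degrees and that of $f_0$.

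Now assume that the tests are zero. Fix $N'\geq N$, and let $(f,\xi)$ be close to $o$ in $V_{N'}\times\RR^l$. We check that the configuration is unchanged. By Step~1, the still curves remain constant. Near a point $t_0$ of Step~2 we have $\sigma_u^{(\mu+1)}\neq0$, so by Rolle's theorem $\sigma_u'$ has at most $\mu$ zeros there, counted with multiplicity. The tests show that $\tau$ accounts for all of them. By compactness $\sigma_u'$ has no other zeros in $J$. Thus $\sigma_u'\neq0$ between consecutive marked points. By Step~3, the marked points and the levels keep their order and their coincidences. So between consecutive marked points $\sigma_u$ passes once through each intermediate level, at the corresponding cut point, and each segment is mapped onto the same gap as before. By Step~4 there are still $n_0$ distinct nodes, and the segments of an arc have the same map $\gamma$. By Step~5 and Lemmas~\ref{lem:wr} and~\ref{lem:drop}, the densities of $\Gamma$ span a space of dimension at most $r_\Gamma$. The last two statements hold near the sample point, and hence on the whole gap by analyticity.

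Consider a combination of the functionals of one arc whose density is zero. It is a distribution of order at most $K$ supported at the two ends of the arc, which are nodes. A distribution of order at most $K$ supported at a point is a combination of the derivatives of order at most $K$ at that point~\cite[Theorem 2.3.4]{Ho}. So our combination is a combination of point functionals. Therefore $\dim\cE(f,\xi)\leq D$.

For $\phi\in V_{N'}$, each $\ell_i(\phi)$ is analytic in $(f,\xi)$, being a value of a polynomial or its integral between analytic limits. Hence $\det(\ell_i(\psi_j))\neq0$ near $o$, and $\ell_1,\dots,\ell_D$ is a basis of $\cE(f,\xi)$. Let $\Lambda(f,\xi)\phi$ be the unique combination of the $\psi_j$ on which every $\ell_i$ takes the same value as on $\phi$. Then $\Lambda$ is analytic, and $\phi-\Lambda\phi$ is annihilated by $\cE(f,\xi)$.

It remains to note that $\phi\mapsto\delta_\phi\fa$ lies in $\cE(f,\xi)$. For an atom of depth $0$ it is a point functional. Otherwise we apply Lemma~\ref{lem:var}. For a still curve, the functionals~(\ref{eq:var}) are multiples of point functionals. For a moving curve they are signed sums of functionals~(\ref{eq:ell}), since $0$ and $X_i$ are cut points.
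\end{proof}

\subsection{Generic base points}
We next show that the tests can be made to vanish along any given graph.

\begin{prop}
\label{pp:gen}
Let $\Xi(f,b)$ be a tuple of germs, of any depth, at a base point $p=(f_0,b_0)$ with $\Xi(p)=\xi_0$. When $p$ is moved to $(f,b)$, let $o$ move to $(f,\Xi(f,b))$. After finitely many small moves of $p$, there is a frame all of whose tests become zero under the substitution $\xi=\Xi(f,b)$.
\end{prop}

\begin{proof}
We go through the five steps in order. Suppose that the tests of the earlier steps become zero under the substitution. Then the features of the configuration described in those steps survive any small move of $p$, by the persistence argument in the proof of Proposition~\ref{pp:env}. The choices already made remain admissible. The earlier tests are replaced by their continuations, so they still become zero.

Suppose that a test of the current step does not become zero. Make a small move after which it is nonzero at $o$, as a function of $t$ or $s$ if it involves that variable, and start the step again. We show that this happens only finitely often.

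In Step~1, the move turns a still curve into a moving one, and moving curves remain moving.

In Step~2, consider the sum of $\mu-1$ over all moving curves and all zeros of $\sigma_u'$ in $J$. A small move replaces a zero of multiplicity $\mu$ by zeros of total multiplicity at most $\mu$, so no contribution increases. At the zero whose test failed we have $\mu\geq2$, and no zero of multiplicity $\mu$ remains nearby, since it would have to be $\tau$. So the sum decreases.

In Steps~3 and~4, the move separates two members of a fixed finite list that agreed at $o$. Members that were distinct remain distinct.

In Step~5, the move increases some $r_\Gamma$ and decreases none, by Lemma~\ref{lem:wr}. These numbers are bounded by the number of functionals~(\ref{eq:ell}).
\end{proof}

\section{The word problem}
\label{sec:word}

We now define finite certificates for the vanishing of a germ, and show that a germ is zero if and only if it has one.

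\subsection{Certificates}
Let $F(f,b,a)=0$ be a presentation of depth $d$ with solution $A=(A_1,\dots,A_n)$, and let $A_1$ be the germ in question. If $d=-1$, then $A_1$ does not depend on $f$, and a certificate is a verification by Tarski's algorithm that it is zero.

\begin{defn}
\label{de:cert}
For $d\geq0$, a {\bf certificate} for $A_1$ consists of the following.
\begin{enumerate}
\item A presentation connected to the given one, together with an index of a manifold $Z_N$ in which they are connected. We replace the given presentation by this one, and denote its point by $(f_0,b_0,a_0)$. \label{it:c1}
\item A splitting $a=(a',a'')$ of the unknowns, and a presentation
$$F^*(f,\xi,a',c)=0,\qquad\xi=(b,a''),$$
of depth $d-1$ at $o=(f_0,b_0,a_0'')$, with unknowns $(a',c)$. Its solution $(B,C)$ must satisfy $B(o)=a_0'$. \label{it:c2}
\item A frame for the set $\cA$ of all atoms in $F$ and $F^*$ and for the germs $X=(\xi,B,C)$, together with a certificate for each of its tests. \label{it:c3}
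\item A verification that
$$A_1=0\quad\mbox{and}\quad A'=B(f,b,A'')$$
near $(f_0,b_0)$ in $V_N\times\RR^k$, for the number $N$ given by Proposition~\ref{pp:env}. \label{it:c4}
\end{enumerate}
\end{defn}

The tests have depth $d-1$, so the definition is not circular. A certificate is a finite object, and its correctness can be checked by an algorithm. Note that the equality $A'=B(f,b,A'')$, which has depth $d$, is required only on one finite dimensional space.

\begin{prop}
\label{pp:sound}
A germ that has a certificate is zero.
\end{prop}

\begin{proof}
We use induction on $d$, the case $d=-1$ being clear. By the induction hypothesis all tests are zero. Fix $N'\geq N$, take $\Lambda$ from Proposition~\ref{pp:env}, and write $V_{N'}=V_N\oplus U$.

Let $(\bar f,b)\in V_N\times\RR^k$ be close to $(f_0,b_0)$, and let $\phi\in U$ be small. Put $a=A(\bar f,b)$ and $\xi=(b,a'')$. The differential equation
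\begin{equation}
\dot f_\lambda=\phi-\Lambda(f_\lambda,\xi)\,\phi,\qquad f_\lambda|_{\lambda=0}=\bar f,
\label{eq:flow}
\end{equation}
has a solution in $V_{N'}$ for $0\leq\lambda\leq1$ that stays close to $f_0$. Denote its endpoint by $\hat f$.

Differentiate $F^*(f_\lambda,X(f_\lambda,\xi))=0$ with respect to $\lambda$. The system $F^*$ depends on $f$ only through its atoms, so by Eq.~(\ref{eq:lambda}) the contribution of the first argument is zero. Since $\partial F^*/\partial(a',c)$ is invertible, $B$ and $C$ are constant along the solution. By~(\ref{it:c4}), the constant value of $B$ is $a'$. Thus $X(f_\lambda,\xi)$ is constant, and its components corresponding to the variables of $F$ are $(b,a)$. By Eq.~(\ref{eq:lambda}) again, every atom of $F$ is constant along $(f_\lambda,b,a)$. Therefore
$$F(\hat f,b,a)=F(\bar f,b,a)=0.$$
The uniqueness in the implicit function theorem gives $A(\hat f,b)=a=A(\bar f,b)$. So $A_1(\hat f,b)=0$ by~(\ref{it:c4}).

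The map $(\bar f,b,\phi)\mapsto(\hat f,b)$ is analytic. It is the identity when $\phi=0$, and the component of $\hat f$ in $U$ is $\phi$. Hence it is a local diffeomorphism onto a neighborhood of $(f_0,b_0)$ in $V_{N'}\times\RR^k$, and $A_1$ vanishes on that neighborhood. As $N'$ was arbitrary, $A_1=0$. The same then holds for the original presentation, which is connected to this one.
\end{proof}

\begin{prop}
\label{pp:complete}
A germ that is zero has a certificate.
\end{prop}

\begin{proof}
We again use induction on $d$, and assume $d\geq0$ and $A_1=0$. Consider the choices in~(\ref{it:c1}) and~(\ref{it:c2}) of Definition~\ref{de:cert} for which
\begin{equation}
A'=B(f,b,A'')
\label{eq:graph}
\end{equation}
holds as an equality of germs. They exist, since we can take $a''=a$ and the empty system $F^*$. Call such a choice {\bf minimal} if $a''$ has the fewest possible entries. A small move of the base point turns a minimal choice into a minimal choice.

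\begin{lemma}
\label{lem:min}
For a minimal choice, let $G(f,b,a'',y)$ be a germ of depth $d-1$ at $(o,y_0)$, where $y$ is an additional real variable. If $G(f,b,A'',y)=0$, then $G=0$.
\end{lemma}
\begin{proof}
The Taylor coefficients of $G$ in $y$ at $y_0$ are germs of depth $d-1$ that satisfy the same hypothesis. So we can assume that $y$ does not occur. Suppose $G\neq0$. Then some $G_N$ is a nonzero analytic germ, and its derivatives in $a''$ cannot all vanish on the graph $a''=A''(f,b)$. Take a derivative of least order that does not become the zero germ on the graph. It has the form $\partial H/\partial a''_j$, where $H$ is a germ of depth $d-1$ with $H(f,b,A'')=0$.

After a small move of $(f_0,b_0)$, we have $\partial H/\partial a''_j\neq0$ at $o$. By Lemma~\ref{lem:closed}, the equation $H=0$ expresses $a_j''$ as a germ of depth $d-1$ in $f$, $b$ and the other entries of $a''$. This relation is satisfied by $A''$. Substituting it into $B$, we can transfer $a''_j$ from $a''$ to $a'$ and keep Eq.~(\ref{eq:graph}). This contradicts minimality.
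\end{proof}

Now start from a minimal choice and apply Proposition~\ref{pp:gen} with $\Xi=(b,A'')$. We obtain a minimal choice and a frame whose tests become zero under the substitution $a''=A''$. By Lemma~\ref{lem:min} the tests are zero. By the induction hypothesis they have certificates, which gives~(\ref{it:c3}). Condition~(\ref{it:c4}) follows from $A_1=0$ and Eq.~(\ref{eq:graph}).
\end{proof}

\subsection{The proof of Theorems~\ref{thm:germ} and~\ref{thm:main}}
\label{ss:proof}
\begin{proof}
Given a germ $G$, run two searches in parallel. The first looks for $N$ with $G_N\neq0$, and it succeeds exactly when $G\neq0$. The second goes through all candidates for a certificate and checks each one. By Propositions~\ref{pp:sound} and~\ref{pp:complete}, it succeeds exactly when $G=0$. This proves Theorem~\ref{thm:germ}. Theorem~\ref{thm:main} was deduced from it at the end of Section~\ref{ss:germ}.
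\end{proof}

\section{Finding identities and relations}
\label{sec:app}

We now pass from checking a given identity to finding all identities of a given shape, and then to noncommutative algebras.

\subsection{Parameters and algebraic relations}

\begin{theorem}
\label{thm:rel}
\begin{enumerate}
\item Given an ordinary term $e$ with free variables $x\in\RR^k$, one can compute $N$ such that, for every real $x$, the equation $e(f,x)=0$ holds for all smooth $f$ as soon as it holds for all $f\in V_N$. In particular, the set of these $x$ is a real algebraic set whose equations can be computed.
\item Given ordinary terms $e_1,\dots,e_m$, one can compute generators of the ideal of all $\Phi\in\QQ[y_1,\dots,y_m]$ such that $\Phi(e_1,\dots,e_m)$ is an identity.
\end{enumerate}
\end{theorem}

\begin{proof}
(a). Let $Y_N$ be the set of $x$ with $e(f,x)=0$ for all $f\in V_N$. By Lemma~\ref{lem:poly}, the $Y_N$ form a decreasing sequence of algebraic sets with computable rational equations, and their intersection $Y$ is the set in question. The sequence is stationary by Hilbert's basis theorem. So it is enough to decide, for each $N$, whether $Y_N\subseteq Y$.

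By a {\bf sheet} we mean a connected component of a set $\{F=0,\ \det(\partial F/\partial a)\neq0\}$, where the coordinates are split as $x=(b,a)$ and $F$ is a system of rational polynomials with as many equations as $a$ has entries. We claim that $Y_N$ is a finite union of sheets. Let $S\subseteq Y_N$ be semialgebraic over $\QQ$, of dimension $j$. By cell decomposition, outside a subset of smaller dimension, $S$ is a finite union of graphs over connected open subsets of $j$-dimensional coordinate spaces, on which each remaining coordinate is a simple root of a rational polynomial in itself and those $j$ coordinates. Each graph is open in a sheet, and that sheet lies in $Y_N$ by analytic continuation. The claim follows by induction on $j$.

Such a union of sheets can be found by search. A sheet with an algebraic point on it gives a presentation of depth $-1$ with a solution $A(b)$. By analytic continuation, the sheet lies in $Y$ exactly when the germ $e(f,b,A(b))$ is zero. This is decidable by Theorem~\ref{thm:germ}.

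(b). Let $I_N$ be the ideal of relations among the restrictions of the $e_i$ to $V_N\times\RR^k$. It is prime, and it can be computed by elimination. The $I_N$ decrease, and their intersection is the required ideal $I$. A chain of prime ideals of $\QQ[y_1,\dots,y_m]$ is finite, so $I_N=I$ for large $N$. We have $I_N=I$ exactly when the generators of $I_N$ give identities, which is decidable by Theorem~\ref{thm:main}.
\end{proof}

\subsection{Noncommutative terms}
Add symbols $y_1,\dots,y_m$ for smooth functions with values in a unitary real Banach algebra $R$. A {\bf noncommutative term} is built from scalar terms and the expressions $y_j^{(\alpha)}(u)$, with $u$ a tuple of scalar terms, by sums, ordered products and integrals with scalar limits. Ordinary noncommutative terms are defined as before. The decorated forests of~\cite{EG}, in weight zero, give such terms without derivatives or compositions.

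\begin{theorem}
\label{thm:nc}
For an ordinary noncommutative term $e$, each of the following is decidable.
\begin{enumerate}
\item Whether $e$ is an identity for $R=M_n(\RR)$, with $n$ given.
\item Whether $e$ is an identity for every $R$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a). Introduce a scalar symbol for each entry of each $y_j$. The entries of $e$ are then ordinary terms, and Theorem~\ref{thm:main} applies.

(b). Let $n$ be the number of occurrences of the symbols $y_j$ in $e$. We show that an identity for $M_{n+1}(\RR)$ is one for every $R$. By density, we can take each $y_j$ to be a polynomial with coefficients in $R$. Fix the scalar functions, the free variables and a bound on the degrees of the $y_j$. Then the value of $e$ is a noncommutative real polynomial $\Phi$ in these coefficients. It has degree at most $n$ and does not depend on $R$. The algebra $M_{n+1}(\RR)$ has no nonzero polynomial identity of degree at most $n$, as one sees by linearizing and substituting the matrix units $E_{12},E_{23},\dots$. So $\Phi=0$.
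\end{proof}

\subsection{Conditional identities}
We close by recalling why Theorem~\ref{thm:main} cannot be extended from identities to implications between equations. The argument is the classical one of Richardson~\cite{Ri} and Adler~\cite{Ad}. Put
$$\varepsilon(f,a)=\int_0^1\big(f''+a^2f\big)^2dt+f(0)^2+\big(f'(0)-a\big)^2+f(1)^2.$$
The equation $\varepsilon(f,a)=0$ has a solution $f$ exactly when $\sin a=0$. For a polynomial $Q$ with integer coefficients, the ordinary term
$$e=\varepsilon(f_0,a)+\big((a-3)^2+c^2-1\big)^2+\sum_{i=1}^k\varepsilon(f_i,ax_i)+Q(x_1,\dots,x_k)^2$$
can vanish only for $a=\pi$. Hence it vanishes somewhere exactly when $Q$ has an integer zero. By the unsolvability of Hilbert's tenth problem~\cite{Ma}, no algorithm decides whether $e=0$ implies $1=0$, or whether $e>0$ always holds.

\end{document}
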